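\documentclass[12pt]{article}
\usepackage[square,comma,numbers]{natbib}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A Borel local lemma for actions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
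\maketitle

\begin{abstract}
Let a countable group $\Gamma$ act on a compact manifold by real-analytic maps. We show that every translation-invariant coloring problem on $\Gamma$ which satisfies the Lov\'asz local lemma with the polynomial margin $p(d+1)^5\le 1/64$ has a Borel solution on the entire free part of the action. The same holds for free $C^1$ actions on compact manifolds, for homogeneous spaces of Lie groups, and for translations of compact Polish groups of any dimension. Nothing is assumed about growth or amenability. The resulting Schreier graphs satisfy Borel versions of the theorems of Brooks, Johansson and Erd\H{o}s--Lov\'asz, each of which fails for general Borel actions. We also answer two questions of Hou on domatic partitions.
\end{abstract}

\section{Introduction}

The subject of this paper is the Lov\'asz local lemma in Borel graph combinatorics.

Let $\Gamma$ be a countable group. A \emph{constraint} on $\Gamma$ is a triple $(W,A,\cF)$, consisting of a nonempty finite \emph{window} $W\subseteq\Gamma$, a nonempty finite alphabet $A$, and a set $\cF\subseteq A^W$ of \emph{forbidden patterns}. Its parameters are
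\[p=|\cF|/|A|^{|W|},\qquad D=|W^{-1}W|.\]
Suppose $\Gamma$ acts on $X$, and let $\Free(X)$ be the set of points with trivial stabilizer. A \emph{solution} is a function $f:\Free(X)\to A$ such that no pattern $\langle f(wx):w\in W\rangle$ with $x\in\Free(X)$ is forbidden. A set $Wx$ meets $Wy$ for $D$ values of $y$, including $y=x$, so the local lemma gives a solution whenever $epD\le1$. That solution is built separately on each orbit, and need not be Borel.

One of the first uses of the local lemma was a problem of this kind. Erd\H{o}s and Lov\'asz \citep{el} showed that if $S\subseteq\R$ has at least $ck\log k$ elements, then $\R$ has a $k$-coloring in which every translate of $S$ sees every color. Such a coloring is a \emph{domatic $k$-partition} of the Schreier graph of $S$. Hou \citep[Theorem 2.12]{hou} obtained domatic partitions with open parts in finite-dimensional locally compact groups with a two-sided invariant metric, for sets $S$ whose size is large in terms of $k$ and the dimension. He asked what happens in infinite-dimensional compact groups, and for arbitrary free Borel actions.

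For Borel problems in general, the local lemma holds under the exponential condition $p2^{D-1}<1$ \citep{bgr,bernshteyn}. This is optimal, as Thornton \citep{thornton} showed with the determinacy method of Marks \citep{marks}. A polynomial condition suffices if one discards a null or a meager set, by work of Bernshteyn \citep{bernshteyn}. Borel solutions under a polynomial condition are known when the underlying graph has subexponential growth \citep{cgmpt}, limited exponential growth \citep{by}, or finite asymptotic separation index \citep{bw}. These hypotheses restrict the large-scale geometry of the graph, and they exclude the classical nonamenable examples. For instance, the Schreier graphs of a free group of rotations of the sphere with spectral gap have exponential growth and infinite asymptotic separation index.

In Section \ref{sec:2} we show that for translation-invariant problems, the regularity of the action can replace all of these hypotheses.

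\begin{theorem}[Corollary \ref{cor:main}]\label{thm:1.1}
Let $\Gamma\curvearrowright X$ be an action of a countable group of one of the following kinds:
\begin{enumerate}[(a),nosep]
\item an action by real-analytic maps on a compact real-analytic manifold;
\item a free action by $C^1$ maps on a compact manifold;
\item the action of a subgroup of a Lie group $G$ on $G/H$, where $H$ is closed;
\item the action of a subgroup of a compact Polish group by left translation.
\end{enumerate}
Then every constraint on $\Gamma$ with $pD^5\le1/64$ has a Borel solution.
\end{theorem}

Examples include rotations of spheres, $\mathrm{SL}_n(\Z)$ acting on $\R^n/\Z^n$, and linear groups acting on projective spaces. The numerical condition does not involve the dimension or the action. It follows that every local coloring problem with a randomized distributed algorithm of sublogarithmic running time has a Borel solution on these actions (Corollary \ref{cor:local}). Here are some concrete consequences.

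\begin{theorem}[Corollaries \ref{cor:domatic} and \ref{cor:chromatic}]\label{thm:1.2}
Let $\Gamma\curvearrowright X$ be as in Theorem \ref{thm:1.1}, let $S\subseteq\Gamma$ have finite size $\Delta$, and consider the graph $\Sch(\Gamma,S,\Free(X))$.
\begin{enumerate}[(1),nosep]
\item It has a Borel domatic $k$-partition if $k\ge2$ and $\Delta\ge ck\log k$, where $c$ is an absolute constant.
\end{enumerate}
Suppose moreover that $S=S^{-1}$ and $1\notin S$.
\begin{enumerate}[(1),nosep,start=2]
\item If $\Delta\ge3$ and there is no $(\Delta+1)$-clique, then $\chi_B\le\Delta$.
\item If there is no triangle, then $\chi_B\le(4+o(1))\Delta/\ln\Delta$. If there is also no $4$-cycle, then $\chi_B\le(1+o(1))\Delta/\ln\Delta$.
\end{enumerate}
\end{theorem}

To compare, take the free group of rank $r$ with its standard generators. The free part of its shift action has $\chi_B=2r+1$ by Marks \citep{marks}, whereas all the actions in Theorem \ref{thm:1.1} have $\chi_B\le(2+o(1))r/\ln r$. The difference comes from a count. A coloring of the shift space can display doubly exponentially many patterns on a ball of radius $R$ in the group. In a Lipschitz action on a manifold, only $e^{O(R)}$ patterns have to be considered near any given point.

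In Section \ref{sec:3} we return to Hou's characterization \citep[Theorem 1.1]{hou} of the sets $S$ in a finite-dimensional compact group that admit domatic $\aleph_0$-partitions with open parts. The case $G=(\R/\Z)^\N$ of the next theorem answers \citep[Question 2.20]{hou}.

\begin{theorem}[Theorems \ref{thm:abelian} and \ref{thm:spin}]\label{thm:1.3}
For a compact abelian Polish group $G$ and $S\subseteq G$, the graph $\Sch(G,S,G)$ has a domatic $\aleph_0$-partition with open parts exactly when $\overline S$ is uncountable. On the other hand, some compact connected Polish group $G$ has a perfect subset $P$ such that $\Sch(G,P,G)$ has no domatic $2$-partition with open parts.
\end{theorem}

Section \ref{sec:4} gives two actions on which the local lemma fails. The first answers the question in \citep[\S4.4]{hou} negatively. The second shows that our proof cannot do without some control of the fixed-point sets.

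\begin{theorem}[Theorem \ref{thm:nodomatic}]\label{thm:1.4}
There are a countable group $\Gamma$, an infinite generating set $S$ and a free Borel $\Gamma$-space $X$ such that $\Sch(\Gamma,S,X)$ has no Borel domatic $3$-partition.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:token}]\label{thm:1.5}
There is an isometric action of a finitely generated group on a compact doubling metric space for which some constraint with $pD^5\le1/64$ has no Borel solution.
\end{theorem}

\subsection{Notation}

For $S\subseteq\Gamma$ and a $\Gamma$-space $X$, the Schreier graph $\Sch(\Gamma,S,X)$ has the edges $(x,sx)$ for $s\in S$. A domatic $\kappa$-partition for it is a family of $\kappa$ disjoint sets, each of which meets every set $Sx$. We write $\chi_B$ for the Borel chromatic number and $\T$ for $\R/\Z$. Manifolds are second countable and have no boundary. A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

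We use the local lemma in the following form \citep[Chapter 5]{as}. Consider finitely many events determined by independent random variables. If each has probability at most $p$ and shares variables with at most $D$ of the events, counting itself, and if $epD\le1$, then some outcome avoids them all.

\section{Proof of Theorem \ref{thm:1.1}}\label{sec:2}

Section \ref{sec:tame} isolates the properties of an action that we need. Section \ref{sec:height} organizes the points that are moved only slightly by some group element. Section \ref{sec:cont} proves a local lemma whose hypothesis involves the dimension and the Lipschitz constants. In Sections \ref{sec:shatter} and \ref{sec:thin} we remove this dependence, by using that lemma to solve the given problem outside a set of linear growth. Section \ref{sec:appl} contains the applications.

\subsection{Tame actions}\label{sec:tame}

\begin{definition}\label{def:tame}
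Let $n\ge1$ be an integer. An action of a countable group $\Gamma$ on a locally compact separable metric space $(X,d)$ is \emph{$n$-tame} if it has the following properties.
\begin{enumerate}[(T1)]
\item Each element of $\Gamma$ acts by a Lipschitz map.
\item For each compact $K\subseteq X$ there is $r_K>0$ such that, for $0<\delta\le r\le r_K$, a $\delta$-separated subset of a closed $r$-ball centered in $K$ has at most $(5r/\delta)^n$ points.
\item For each finite $E\subseteq\Gamma$ there are closed sets $\varnothing=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_n=X$ such that $x\mapsto\{\gamma\in E:\gamma x=x\}$ is locally constant on every $Y_k\ssm Y_{k-1}$.
\end{enumerate}
The action is \emph{tame} if it is $n$-tame for some $n$.
\end{definition}

\begin{lemma}\label{lem:tame}
The actions in (a), (b) and (c) of Theorem \ref{thm:1.1} are tame for a suitable metric.
\end{lemma}

\begin{proof}
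Let $n=\max(1,\dim X)$. We choose a Riemannian metric on $X$, and let $d$ be the minimum of $1$ and the Riemannian distance. Small balls near a compact set have nearly Euclidean volume, so (T2) follows by packing balls of radius $\delta/2$ into a ball of radius $3r/2$.

For (T1), each group element should have bounded derivative. This is automatic when $X$ is compact. In case (c), fix an inner product on the Lie algebra $\mathfrak g$, and give $T_xX$ the quotient inner product under the surjection $v\mapsto\frac{d}{dt}\big|_{t=0}\exp(tv)x$. The derivative of $g$ is then induced by $\mathrm{Ad}(g)$, so its norm is at most $\|\mathrm{Ad}(g)\|$.

Property (T3) is trivial for free actions. In cases (a) and (c), the fixed-point sets are analytic subsets of a real-analytic manifold. For any finitely many such sets there is a locally finite partition of $X$ into submanifolds, called strata, such that each given set is a union of strata and the closure of a stratum adds only strata of lower dimension \citep[\S2]{bm}. Let $Y_k$ be the union of the strata of dimension at most $k$.
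\end{proof}

\subsection{A height function with few levels}\label{sec:height}

For a finite set $B\subseteq\Gamma$, define the open set
\[X_B=\{y\in X:\gamma y\ne y\text{ for all }\gamma\in BB^{-1}\ssm\{1\}\}\supseteq\Free(X).\]
We will partition $X_B$ into cells so small that the points of a window lie in different cells. The cells must shrink as we leave the compact subsets of $X_B$, so one window may involve cells of many different sizes. The next lemma bounds the number of sizes independently of $B$. It is the only place where (T3) is used.

\begin{lemma}\label{lem:height}
Let $\Gamma\curvearrowright X$ be $n$-tame and let $B\subseteq\Gamma$ be finite. There is a proper continuous function $h:X_B\to[0,\infty)$ such that for every $x\in X$, the set $h[Bx\cap X_B]$ is covered by $n+1$ intervals of the form $[i,i+2]$ with $i\in\N$.
\end{lemma}

\begin{proof}
Let $X^+=X\cup\{\infty\}$ be the one-point compactification, with a compatible metric $d^+$, and let $\Gamma$ fix $\infty$. Take any proper continuous $h_0:X_B\to[0,\infty)$ and extend it by the value $\infty$ to a continuous map $X^+\to[0,\infty]$. For $g\in B$ put $u_g(x)=h_0(gx)$. Apply (T3) to $E=\{g^{-1}\gamma g:g\in B,\ \gamma\in BB^{-1}\}$, and put $Z_k=Y_k\cup\{\infty\}$. Each set $\{u_g=\infty\}$ is then relatively clopen in each $Z_k\ssm Z_{k-1}$.

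By uniform continuity, choose $\rho_0>\rho_1>\dots\to0$, with $\rho_0$ at least the diameter of $X^+$, such that for all $g\in B$ and $a\in\N$,
\begin{equation}\label{eq:rho}
d^+(x,y)\le\rho_a\text{ and }u_g(x)<a\quad\Longrightarrow\quad|u_g(x)-u_g(y)|\le1.
\end{equation}
We prove by induction on $k\ge-1$ that there is a nondecreasing $\phi_k:\N\to\N$ with this property: for every $x\in Z_k$, the finite values among the $u_g(x)$ are covered by $k+1$ intervals of the form $[a,\phi_k(a)]$. For $k=-1$ there are no finite values.

Let $k\ge0$. The set $\{z\in Z_k:d^+(z,Z_{k-1})\ge\rho_{a+1}\}$ is compact, and each $\{u_g<\infty\}$ is relatively closed in it. So the finite values of the $u_g$ on this set have an upper bound $\beta_a$. Choose a nondecreasing $\phi_k$ with
\[\phi_k(a)\ge\max\{\beta_a,\ \phi_{k-1}(a+1)+1\}.\]
Points of $Z_{k-1}$ are handled by the inductive hypothesis. Given $x\in Z_k\ssm Z_{k-1}$, let $y$ be a nearest point of $Z_{k-1}$, and let $a$ be largest with $d^+(x,y)\le\rho_a$. By \eqref{eq:rho}, the values $u_g(x)<a$ lie within distance $1$ of the $k$ intervals for $y$. They are therefore covered by $k$ intervals of the form $[a',\phi_k(a')]$. The other finite values lie in $[a,\beta_a]\subseteq[a,\phi_k(a)]$. This completes the induction.

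Now put $t_0=0$ and $t_{i+1}=\max\{t_i,\phi_n(t_i)\}+1$. Every interval $[a,\phi_n(a)]$ is contained in some $[t_i,t_{i+2}]$. Let $\psi$ be the piecewise linear homeomorphism of $[0,\infty)$ with $\psi(t_i)=i$, and take $h=\psi\circ h_0$.
\end{proof}

\subsection{A local lemma for continuous functions}\label{sec:cont}

As in \citep[\S2.4]{hou}, we assign random values to small cells and apply the classical local lemma to the cells. Reusing one random value at many points of an orbit is also the central idea of \citep{cgmpt}. We interpolate between the cells in a Lipschitz way, which gives a polynomial bound on the number of events per cell. The different cell sizes are treated in turn by the method of conditional expectations.

\begin{theorem}\label{thm:cont}
There is an absolute constant $C$ with the following property. Let $\Gamma\curvearrowright X$ be $n$-tame, let $(B,A,\cF)$ be a constraint with $|B|=m$, and let $L\ge1$ be a Lipschitz constant for all elements of $B\cup B^{-1}$. Cover $\T$ by closed arcs $I_a$, $a\in A$, of length $1/|A|$, and put
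\[\cF_0=\bigcup_{\omega\in\cF}\ \prod_{g\in B}I_{\omega(g)}\subseteq\T^B.\]
If $p\le(2|A|mL)^{-Cn^3}$, then there is a continuous $\xi:X_B\to\T$ such that $\langle\xi(gx):g\in B\rangle\notin\cF_0$ whenever $Bx\subseteq X_B$. In particular, the constraint has a Borel solution.
\end{theorem}

\begin{proof}
Put
\[N=6(n+1),\qquad\tau=\frac1{2|A|mN},\qquad M=e\cdot20^nm^2N\left(\frac{80\cdot20^nL^2}{\tau}\right)^n.\]
We have $\log M=O(n^2\log(2|A|mL))$, so a large enough $C$ ensures that $epM^N<1$. Let $\cF_t$ be the closed $t$-neighborhood of $\cF_0$ in the maximum metric. The Haar measure of $\cF_{N\tau}$ is at most
\begin{equation}\label{eq:thick}
|\cF|\left(1/|A|+2N\tau\right)^m=p(1+1/m)^m\le ep.
\end{equation}

\emph{Cutoffs.} Take $h$ from Lemma \ref{lem:height}. Let $\chi_j=\min\{1,\max\{0,j-h\}\}$ on $X_B$, and $\chi_j=0$ elsewhere. These are continuous functions of compact support, they increase with $j$, and $\chi_0=0$. For $j\ge1$, the function $\lambda_j=\chi_{j+1}-\chi_{j-1}$ vanishes outside the compact set $K_j=h^{-1}([j-2,j+1])$. Define
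\[\nu_j(x)=|\{1\le i\le j:Bx\cap K_i\ne\varnothing\}|.\]
An interval $[i,i+2]$ meets at most six of the intervals $[j-2,j+1]$, so $\nu_j(x)\le N$ for all $j$ and $x$.

Let $U,U'$ be independent and uniform on $[0,1]$. For every $y\in X$ we have the following equality of distributions modulo $1$:
\begin{equation}\label{eq:law}
\lambda_j(y)U'+(1-\chi_j(y))U\ \sim\ (1-\chi_{j-1}(y))U.
\end{equation}
Indeed, if $h(y)\le j-1$, then $\chi_j(y)=1$ and $\lambda_j(y)=1-\chi_{j-1}(y)$. Otherwise $\chi_{j-1}(y)=0$, and either $\lambda_j(y)=1$ or $\chi_j(y)=0$, so both sides are uniform on $\T$.

\emph{The inductive statement.} We construct continuous functions $\xi_j:X\to\R$, with $\xi_0=0$ and with $\xi_j-\xi_{j-1}$ supported in $K_j$. For independent uniform variables $U_g\in[0,1]$, put
\[\Phi_j(x,t)=\mathbb P\Big[\big\langle\xi_j(gx)+(1-\chi_j(gx))U_g\bmod1:g\in B\big\rangle\in\cF_t\Big].\]
We will ensure that
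\begin{equation}\label{eq:inv}
\Phi_j\big(x,(N-\nu_j(x))\tau\big)\le epM^{\nu_j(x)}\qquad\text{for all }x\in X.
\end{equation}
For $j=0$ this is \eqref{eq:thick}. Suppose $\xi_{j-1}$ is given, and let $Y=B^{-1}K_j$. If $x\notin Y$, then on $Bx$ we have $\xi_j=\xi_{j-1}$ and $\chi_j=\chi_{j-1}$, so \eqref{eq:inv} persists. It remains to treat the compact set $Y$, which we may assume is nonempty.

\emph{A random function.} Let $\delta=\varepsilon\tau/(8\cdot20^nL)$, where $\varepsilon>0$ is so small that:
\begin{itemize}[nosep]
\item $d(y,\gamma y)>4\varepsilon$ for all $y\in K_j$ and $\gamma\in BB^{-1}\ssm\{1\}$;
\item (T2) applies to balls of radius at most $4L\varepsilon$ centered in $K_j\cup Y$;
\item each of $\xi_{j-1},\lambda_j,\chi_j$ varies by at most $\tau/6$ over distance $L\delta$.
\end{itemize}
Let $P$ be a maximal $\varepsilon$-separated subset of $K_j$. For $c\in P$, let $\theta_c$ be independent uniform variables on $[0,1]$, and put
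\[\psi_c(y)=\min\{1,\max\{0,2-d(y,c)/\varepsilon\}\},\qquad\eta(y)=2\dist\Big(\sum_{c\in P}\psi_c(y)\theta_c,\ \Z\Big).\]
We set $\xi_j=\xi_{j-1}+\lambda_j\eta$. By (T2), at most $20^n$ of the $\psi_c$ are nonzero at any point. Hence $\eta:X\to[0,1]$ is $(4\cdot20^n/\varepsilon)$-Lipschitz, and it varies by at most $\tau/2$ over distance $L\delta$. If $d(x,z)<\delta$, then corresponding coordinates in the definitions of $\Phi_j(x,\cdot)$ and $\Phi_j(z,\cdot)$ differ by at most $\tau/2+3\cdot\tau/6=\tau$. So for every outcome and all $t\ge\tau$,
\begin{equation}\label{eq:stable}
d(x,z)<\delta\quad\Longrightarrow\quad\Phi_j(x,t-\tau)\le\Phi_j(z,t).
\end{equation}

For $y\in K_j$, some $\psi_c(y)$ equals $1$, so $\eta(y)$ is uniform on $[0,1]$. For fixed $z$, the points $gz$ with $g\in B$ that lie in $K_j$ are more than $4\varepsilon$ apart. The values of $\eta$ at these points thus depend on disjoint sets of the $\theta_c$, and are independent. Now \eqref{eq:law} gives
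\begin{equation}\label{eq:mart}
\mathbb E\,\Phi_j(z,t)=\Phi_{j-1}(z,t).
\end{equation}

\emph{Choosing an outcome.} On $Y$ we have $\nu_j=\nu_{j-1}+1\le N$. For each $v<N$, let $V_v$ be a maximal $\delta$-separated subset of $\{x\in Y:\nu_{j-1}(x)=v\}$. This set is finite. To each $z\in V_v$ we attach the bad event
\[\Phi_j(z,(N-v)\tau)>epM^{v+1}.\]
By \eqref{eq:mart}, the inductive hypothesis and Markov's inequality, it has probability at most $1/M$. It depends on at most $20^nm$ of the variables $\theta_c$. Conversely, $\theta_c$ affects the event at $z$ only if $d(z,g^{-1}c)<2L\varepsilon$ for some $g\in B$. By (T2), the number of such events is at most
\[mN(10L\varepsilon/\delta)^n=mN(80\cdot20^nL^2/\tau)^n.\]
So each event shares variables with at most $M/e$ events, and the local lemma gives an outcome that avoids them all. Every $x\in Y$ is at distance less than $\delta$ from a point of $V_{\nu_{j-1}(x)}$, so \eqref{eq:stable} yields \eqref{eq:inv}.

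\emph{Conclusion.} Near any point of $X_B$ the sequence $\xi_j$ is eventually constant. Let $\xi$ be its limit modulo $1$. If $Bx\subseteq X_B$ and $j$ is large, then $\chi_j=1$ and $\xi_j\equiv\xi$ on $Bx$. Thus $\Phi_j(x,0)$ is $1$ or $0$ according as $\langle\xi(gx):g\in B\rangle$ lies in $\cF_0$ or not. By \eqref{eq:inv} it is at most $epM^N<1$, so it is $0$. For a Borel solution, order $A$ and send $y$ to the least $a$ with $\xi(y)\in I_a$.
\end{proof}

\subsection{Shattering}\label{sec:shatter}

The next lemma is a version of Beck's partial coloring argument \citep{beck}, with the refinements of Alon \citep{alon} and Molloy--Reed \citep{mr}. Claims of independence in such arguments need care \citep{ghmn}, so we give a full proof using a martingale.

Fix a constraint $(W,A,\cF)$. Suppose that each $g\in\Gamma$ carries a nonempty set $A_g\subseteq A$. The \emph{risk} of a window $W\gamma$ is the probability that independent uniform choices from the sets $A_{w\gamma}$, $w\in W$, form a forbidden pattern. Windows are always regarded as indexed by $\gamma$. Call $g$ \emph{undecided} if $|A_g|>1$. Let $\cU$ be the graph on the undecided points in which two points are adjacent if they lie in a common window. Put $S=WW^{-1}$.

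\begin{lemma}\label{lem:shatter}
Suppose $pD^5\le1/64$. There are $Q\in\N$, $\alpha<1$, and a rule that turns any labeling $\Gamma\to\{0,\dots,Q-1\}\times A$ into sets $A_g$, such that:
\begin{enumerate}[(i),nosep]
\item the rule commutes with right translations, and $A_g$ depends only on the labels in $S^Qg$;
\item every window has risk at most $(eD)^{-2}$;
\item for independent uniform labels and every $k\ge1$, the probability that $1$ lies in a component of $\cU$ with at least $D^2k$ points is at most $D\alpha^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=1/(3e^2D^2)$. Since $eD^3p/\theta\le3e^3/64<1$, we can choose $Q$ so that
\[\alpha=eD^3\left(p/\theta+|W|^2/Q\right)<1.\]
For every subset of $A$ with at least two elements, fix a partition into two parts, each containing at least a third of it.

Write the label of $g$ as $(t(g),a(g))$, and call $t(g)$ its \emph{time}. Start with $A_g=A$ for all $g$. A window is \emph{dangerous} if two of its points have the same time, or if its current risk is at least $\theta$. At time $i=0,\dots,Q-1$, each $g$ with $t(g)=i$ does the following. As long as $|A_g|>1$ and no window containing $g$ is dangerous, it replaces $A_g$ by the part that contains $a(g)$. Two points acting at the same time never share a window, so the rule is well defined and satisfies (i).

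One step multiplies a risk by at most $3$, and a dangerous window never changes again. The initial risk is $p\le3\theta$, so (ii) holds. At the end, every undecided point lies in a dangerous window.

Now take random labels and $k$ pairwise disjoint windows. We claim that
\begin{equation}\label{eq:danger}
\mathbb P[\text{all $k$ windows end up dangerous}]\le(p/\theta+|W|^2/Q)^k.
\end{equation}
Condition on the times, and suppose that $l$ of these windows have no repeated time. Only finitely many steps influence them, and we list these steps in order of time. Given the earlier steps, $a(g)$ is uniform on $A_g$, so a step preserves the expected risk of each window. It also affects at most one of our windows. The product of the $l$ risks is therefore a martingale with initial value $p^l$, and all $l$ risks reach $\theta$ with probability at most $(p/\theta)^l$. Repeated times occur independently in the $k$ windows, each with probability at most $|W|^2/Q$. Averaging over the times proves \eqref{eq:danger}.

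Suppose that the component of $1$ has at least $D^2k$ points. Choose a dangerous window containing $1$. Having chosen $j<k$ disjoint dangerous windows, let $V$ be the union of all windows that meet one of them. Then $1\in V$ and $|V|\le jD|W|<D^2k$, so $\cU$ has an edge from some $g\in V$ to some $g'\notin V$. Add a dangerous window containing $g'$. It is disjoint from the chosen windows, and it is within distance $3$ of one of them in the intersection graph of all windows.

We obtain $k$ disjoint dangerous windows that form a connected set in the third power of the intersection graph. That power has degree at most $D^3$, so it has at most $(eD^3)^k$ connected $k$-sets through a given vertex. There are $|W|\le D$ choices for the first window. Now (iii) follows from \eqref{eq:danger}.
\end{proof}

\subsection{Linear growth and Borel solutions}\label{sec:thin}

We cannot make the components of $\cU$ finite by this method, since a long path in $\cU$ is not unlikely enough to offset the Lipschitz constants. We can make $\cU$ grow linearly at one large scale, and a ball-carving argument shows that this suffices.

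\begin{lemma}\label{lem:thin}
Let $\kappa$ and $r>25\kappa^2$ be positive integers. Let $\cU$ be a Borel graph in which every ball of radius $5r$ has at most $5\kappa r$ vertices. Then the vertex set is the union of two disjoint Borel sets, each inducing a subgraph with finite components.
\end{lemma}

\begin{proof}
We may assume that all components of $\cU$ are infinite. By \citep{kst} there is a Borel maximal set $P$ of vertices at pairwise distance greater than $2r$. For $c\in P$, one of the spheres about $c$ of radius $2r+1,\dots,3r$ has at most $5\kappa$ vertices. Take the first such sphere, and let $Z$ be the union of these spheres.

Every vertex is within distance $2r$ of some $c\in P$. A path from that vertex which avoids $Z$ stays inside the sphere chosen for $c$. So the complement of $Z$ has finite components.

The $r$-ball about a vertex $x$ meets the sphere chosen for $c$ only if $c$ is within distance $4r$ of $x$. The $r$-balls about these points $c$ are disjoint, have more than $r$ vertices each, and lie in the $5r$-ball about $x$. Hence there are at most $5\kappa$ such points, and the $r$-ball about $x$ contains at most $25\kappa^2<r$ vertices of $Z$. So $Z$ contains no path with $r$ edges, and its components are finite.
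\end{proof}

We use the following case of the Borel local lemma for bounded separation index.

\begin{theorem}[Bernshteyn--Weilacher \citep{bw}]\label{thm:bw}
Consider a Borel family of conditions on a coloring of a standard Borel space by a finite set. Suppose that each condition involves finitely many points, fails for a uniformly random coloring with probability at most $(eD)^{-2}$, and shares points with at most $D$ conditions, counting itself. Join two points if some condition involves both. If the space splits into two Borel sets inducing subgraphs with finite components, then some Borel coloring satisfies all the conditions.
\end{theorem}

\begin{theorem}\label{thm:main}
For a tame action, every constraint with $pD^5\le1/64$ has a Borel solution.
\end{theorem}

\begin{proof}
Let the action be $n$-tame. Take $Q$, $\alpha$ and the rule from Lemma \ref{lem:shatter}, and let $A'=\{0,\dots,Q-1\}\times A$. Let $L_0\ge1$ be a Lipschitz constant for the elements of the symmetric set $S$. For $R\ge1$, the set $B=S^{R+Q}$ has size $m\le|S|^{R+Q}$, and its elements have Lipschitz constant $L=L_0^{R+Q}$. So there is $c>0$ such that
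\[(2|A'|mL)^{-Cn^3}\ge e^{-cR}\qquad\text{for all }R\ge1.\]
Choose an integer $k\ge1$ with $D\alpha^k\le e^{-c}$. Then put $\kappa=D^2k$, choose $r>25\kappa^2$, and let $R=5r$.

The $R$-ball of $\cU$ about $1$ is determined by the labels in $B$. Define a new constraint with window $B$ and alphabet $A'$, by forbidding the labelings for which $1$ is undecided and this ball has more than $\kappa R$ points. By Lemma \ref{lem:shatter}(iii), the proportion of forbidden patterns is at most $D\alpha^{kR}\le e^{-cR}$. Theorem \ref{thm:cont} gives a Borel solution $\Free(X)\to A'$.

Apply the rule to this labeling on every free orbit. We get sets $A_y\subseteq A$ depending in a Borel way on $y$, and a Borel graph $\cU$ on the undecided points to which Lemma \ref{lem:thin} applies. A window with no undecided point has risk less than $1$, so it already carries an allowed pattern.

It remains to choose an element of $A_y$ at each undecided point $y$. We encode this choice by a color in a set of size $|A|!$, using for each nonempty subset of $A$ a fixed surjection onto it with equal fibers. Each remaining window imposes a condition whose failure probability is its risk, which is at most $(eD)^{-2}$. Theorem \ref{thm:bw} completes the solution.
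\end{proof}

\begin{corollary}\label{cor:main}
For the actions (a)--(d) of Theorem \ref{thm:1.1}, every constraint with $pD^5\le1/64$ has a Borel solution.
\end{corollary}

\begin{proof}
Cases (a)--(c) follow from Lemma \ref{lem:tame} and Theorem \ref{thm:main}. In case (d), the Peter--Weyl theorem gives a continuous homomorphism $\pi$ from the compact group onto a Lie group $G$ that is injective on $W$. Transport the constraint to $\pi[\Gamma]$, with window $\pi[W]$. This preserves $p$ and does not increase $D$. Since $\pi[\Gamma]$ acts freely on $G$, case (c) gives a Borel solution $f:G\to A$. Then $f\circ\pi$ solves the original constraint.
\end{proof}

\subsection{Application to colorings}\label{sec:appl}

In this section $\Gamma\curvearrowright X$ is either tame or of type (d), and $S\subseteq\Gamma$ is a finite set of size $\Delta$.

\begin{corollary}\label{cor:domatic}
There is an absolute constant $c$ such that $\Sch(\Gamma,S,\Free(X))$ has a Borel domatic $k$-partition whenever $k\ge2$ and $\Delta\ge ck\log k$.
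\end{corollary}

\begin{proof}
Take $W=S$ and $|A|=k$, and forbid the patterns that omit a color. Then $pD^5\le ke^{-\Delta/k}\Delta^{10}$, which is at most $1/64$ when $c$ is large.
\end{proof}

From now on let $S=S^{-1}$ and $1\notin S$. A \emph{local coloring problem} has finitely many colors, and correctness at a vertex is determined by the colored ball of some fixed radius $t$. In a \emph{$T$-round randomized algorithm}, the vertices receive independent uniform labels from a finite set, and each vertex computes its color from its labeled $T$-ball. The algorithm \emph{solves} the problem on a $\nu$-vertex graph if all vertices are correct with probability at least $1-1/\nu$. The reduction below is due to Chang--Pettie \citep{cp}, and was used for measurable colorings in \citep{bernshteyn}.

\begin{corollary}\label{cor:local}
Consider a local coloring problem. Suppose that for infinitely many $\nu$, an algorithm with $T\le\frac1{11}\log_{\Delta+1}\nu$ rounds solves it on all $\nu$-vertex graphs consisting of a ball of $\Sch(\Gamma,S,\Gamma)$ and isolated vertices. Then the problem has a Borel solution on $\Sch(\Gamma,S,\Free(X))$.
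\end{corollary}

\begin{proof}
For large $\nu$, the ball $W$ of radius $T+t$ about $1$ has at most $\nu$ vertices. Forbid the labelings of $W$ for which the output is incorrect at $1$. Then $p\le1/\nu$ and $D\le(\Delta+1)^{2(T+t)}$, so $pD^5\le(\Delta+1)^{10t}\nu^{-1/11}\le1/64$ for large $\nu$. Run the algorithm on a Borel solution of this constraint.
\end{proof}

\begin{corollary}\label{cor:chromatic}
Statements (2) and (3) of Theorem \ref{thm:1.2} hold.
\end{corollary}

\begin{proof}
For fixed $\Delta\ge3$, graphs of maximum degree $\Delta$ without a $(\Delta+1)$-clique can be $\Delta$-colored in $O((\log\log\nu)^2)$ rounds \citep[Corollary 2]{ghkm}. By \citep{cps}, for every $\varepsilon>0$ there is $\gamma>0$ such that for large $\Delta$ and $\nu\to\infty$, triangle-free graphs can be colored with $(4+\varepsilon)\Delta/\ln\Delta$ colors in $O_\varepsilon(\Delta^{-\gamma}\log\nu)$ rounds. The same holds with $(1+\varepsilon)\Delta/\ln\Delta$ colors for graphs of girth at least $5$. Corollary \ref{cor:local} applies to all three algorithms.
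\end{proof}

\section{Open domatic partitions in infinite dimension}\label{sec:3}

\subsection{Compact abelian groups}

Following \citep[Definition 2.13]{hou}, an infinite compact Polish group has the \emph{open pair property} if for any finitely many nonempty perfect subsets, there are two disjoint open sets which both meet every right translate of each of these subsets.

\begin{theorem}\label{thm:abelian}
Let $G$ be a compact abelian Polish group and $S\subseteq G$. Then $\Sch(G,S,G)$ has a domatic $\aleph_0$-partition with open parts if and only if $\overline S$ is uncountable.
\end{theorem}

\begin{proof}
Necessity is \citep[Theorem 2.1]{hou}. Hou also shows that the open pair property implies sufficiency \citep[Lemma 2.16 and the proof of Theorem 2.17]{hou}. So we verify this property, by passing to a torus of logarithmic dimension.

Let $P_1,\dots,P_r$ be nonempty perfect sets. Choose $F_i\subseteq P_i$ of a large size $l$, let $B=\bigcup_iF_i$, and put $m=|B|\le rl$. Take finitely many continuous characters that separate the points of $B$. The sum of a uniformly random subfamily separates a given pair of points with probability at least $1/2$. Hence some $n=\lceil2\log_2m\rceil$ characters separate all pairs, and they define a homomorphism $\pi:G\to\T^n$ that is injective on $B$.

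The group generated by $\pi[B]$ acts freely and isometrically on $\T^n$, and this action is $n$-tame. Take the window $\pi[B]$ and the arcs $I_0=[0,\frac12]$ and $I_1=[\frac12,1]$, and forbid the patterns that are constant on some $\pi[F_i]$. Then $p\le r2^{1-l}$, whereas $(4m)^{-Cn^3}=\exp(-O(\log^4l))$. For large $l$, Theorem \ref{thm:cont} gives a continuous $\xi:\T^n\to\T$ that maps no translate of any $\pi[F_i]$ into $I_0$ or into $I_1$. The preimages of $(0,\frac12)$ and $(\frac12,1)$ under $\xi\circ\pi$ are the required open sets.
\end{proof}

\subsection{A Borsuk--Ulam obstruction}

A nonabelian group need not have such low-dimensional quotients. The next example shows that Borel parts cannot be replaced by open parts in Corollary \ref{cor:domatic}. The cohomological computation is a standard one, going back to Fadell--Husseini \citep{fh}.

\begin{theorem}\label{thm:spin}
Let $G=\prod_{i\ge1}\Spin(2^i+1)$ and $P=\prod_{i\ge1}\{\pm1\}$. Then $\Sch(G,P,G)$ has no domatic $2$-partition with open parts.
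\end{theorem}

\begin{proof}
Suppose the disjoint open sets $V_0,V_1$ both meet every coset $Px$. The continuous function $f(x)=\dist(x,G\ssm V_0)-\dist(x,G\ssm V_1)$ takes both signs on every coset. By compactness, so does every sufficiently good uniform approximation to $f$. We may therefore assume that $f$ depends only on the first $r$ coordinates.

Clifford multiplication by a fixed unit vector is an odd map from the sphere $\mathbb S^{2^i}$ to $\Spin(2^i+1)$. Pulling back $f$, we get a continuous function on $\prod_{i\le r}\mathbb S^{2^i}$ that is nonconstant on every orbit of $\{\pm1\}^r$. Its values along the orbits, minus their mean, define a nowhere zero section of the vector bundle over $\prod_{i\le r}\R P^{2^i}$ associated with the reduced regular representation of $\{\pm1\}^r$. This representation is the sum of the nontrivial characters. By the Moore determinant identity, the top Stiefel--Whitney class of the bundle is
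\[\prod_{0\ne a\in\F_2^r}(a_1t_1+\dots+a_rt_r)=\det\big(t_i^{2^{j-1}}\big)_{i,j\le r}\ \in\ \F_2[t_1,\dots,t_r]/(t_i^{2^i+1}).\]
The nonzero monomial $\prod_it_i^{2^{i-1}}$ has coefficient $1$ here. So the class is nonzero, and no such section exists.
\end{proof}

\section{Actions without a Borel local lemma}\label{sec:4}

Both examples use Borel determinacy in the manner of Marks \citep{marks}. We also borrow his device of settling the game on the nonfree part by an auxiliary Borel orientation.

\subsection{Borel domatic 3-partitions}

\begin{theorem}\label{thm:nodomatic}
Let $\Gamma$ be the free product of infinitely many groups of order two, with generators $S=\{s_1,s_2,\dots\}$. There is a free Borel $\Gamma$-space $X$ such that $\Sch(\Gamma,S,X)$ has no Borel domatic $3$-partition.
\end{theorem}

\begin{proof}
Let $\Gamma$ act on $Z=\N^\Gamma\times\{0,1\}$ by the shift on the first factor, with every generator switching the second factor. Put $X=\Free(Z)$. We view a point of $Z$ as a labeling of the Cayley tree by natural numbers, together with a root and a bipartition into vertices of types $0$ and $1$. The action moves the root.

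\emph{The nonfree part.} Consider the multigraph on $Z\ssm X$ with an $s$-edge between $z$ and $sz$ for each $s\in S$. It has no loops, and every component contains a cycle, possibly of length two. Choose a Borel maximal family of disjoint cycles \citep[Lemma 7.3]{km}, and orient each one cyclically in a Borel way. Every other vertex directs outward its first edge that decreases the distance to these cycles. Orient the remaining edges in any Borel way. For each nonfree labeling, this lifts to an orientation of the tree with two properties:
\begin{enumerate}[(i),nosep]
\item every vertex has an outgoing edge;
\item if the labeling is injective on one side of an edge, then the edge points away from that side.
\end{enumerate}
Indeed, a side as in (ii) maps isomorphically to a tree that is attached to the rest of its component by this edge alone.

\emph{The games.} Suppose that $f:X\to\{0,1,2\}$ is Borel and takes all three values on every set $Sx$. For $s\in S$ and $C\subseteq\{0,1,2\}$, define a game $\mathcal G(s,C)$ as follows. Take an $s$-edge joining a vertex $u$ of type $0$ to a vertex $v$ of type $1$. Player I owns the side of $v$, and Player II owns the side of $u$. Give each $s_i$-edge length $i$. In round $j=0,1,\dots$, first I and then II label the finitely many vertices of their own side at distance $j$ from their own endpoint. If the resulting labeling is free, then I wins exactly when $f$ gives $v$ a color in $C$. Otherwise the player into whose side the edge $uv$ points loses. These games are Borel, hence determined.

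We can \emph{glue} strategies at a vertex $w$. Label $w$ by $0$. For each $s$, assign to the branch beyond the $s$-edge at $w$ either a fixed injective labeling, or a winning strategy for the owner of that branch in some game $\mathcal G(s,C)$. A vertex at distance $j$ from $w$ is at distance less than $j$ from the root of its own branch. So round $j$ of each strategy needs only earlier rounds of the others, and the strategies can be played together. The resulting labeling is free. Otherwise, by (i), an edge would point from $w$ into a branch, which contradicts either (ii) or the choice of a winning strategy. Thus every strategy used achieves its goal for the color.

\emph{The contradiction.} Fix a color $c$. If I won $\mathcal G(s,\{0,1,2\}\ssm\{c\})$ for every $s$, then gluing at a vertex of type $0$ would give a point with no neighbor of color $c$. So for some generator $s(c)$, Player II can force the color $c$ across an $s(c)$-edge. If $s(c)\ne s(c')$, then gluing these two strategies at a vertex of type $1$, with injective labelings on the other branches, would give that vertex two colors. Hence $s(0)=s(1)=s(2)$, and we call this generator $s^*$.

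For $s\ne s^*$, Player II cannot win $\mathcal G(s,\{0\})$, since such a strategy could be glued to the one that forces the color $0$ across $s^*$. So I wins $\mathcal G(s,\{0\})$ for all $s\ne s^*$. Glue these strategies at a vertex of type $0$, with an injective labeling on the $s^*$-branch. All neighbors of this vertex but one have color $0$, so it sees at most two colors.
\end{proof}

\subsection{Wild fixed-point sets}

An orientation is \emph{sinkless} if every vertex has an outgoing edge. Hyperfinite graphs to which Marks's obstructions apply were first constructed in \citep{cjmst}. The following example comes from an isometric action, and satisfies (T1) and (T2).

\begin{theorem}\label{thm:token}
Let $\Gamma$ be the free product of $\Delta\ge3$ groups of order two, with generating set $S$. There is an isometric action of $\Gamma$ on a compact doubling metric space $X$ such that $\Sch(\Gamma,S,\Free(X))$ has no Borel sinkless orientation. For large $\Delta$, some constraint with $pD^5\le1/64$ therefore has no Borel solution.
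\end{theorem}

\begin{proof}
\emph{The action.} For $\sigma\in S^j$ we define a finite tree $T_\sigma$ whose vertices are binary strings of length $j$. Its edges are properly colored by elements of $S$, and one vertex carries a \emph{token}. We start from a single vertex. Suppose the token of $T_\sigma$ is at $t$, and let $s\in S$.
\begin{itemize}[nosep]
\item If $t$ has an $s$-edge, then $T_{\sigma s}$ is $T_\sigma$ with $0$ appended to every vertex, and with the token moved across this edge.
\item Otherwise $T_{\sigma s}$ consists of the two copies $T_\sigma0$ and $T_\sigma1$, joined by a new $s$-edge between $t0$ and $t1$. The token is at $t0$.
\end{itemize}
Let $X$ be the set of all $(\sigma,\beta)\in(S\times\{0,1\})^\N$ such that $\beta|j$ is a vertex of $T_{\sigma|j}$ for every $j$. Give it the metric $2^{-j}$, where $j$ is the first place of disagreement. If some $\beta|j$ has an $s$-edge, then $s$ acts on $(\sigma,\beta)$ by replacing $\beta|j$ with the other endpoint. Otherwise $s$ fixes $(\sigma,\beta)$. Each generator is then an isometric involution.

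Apart from loops, the orbit of $x=(\sigma,\beta)$ is a tree. It is the increasing union of the trees $T_{\sigma|j}$, with the rest of $\beta$ appended to their vertices. The token walks on this tree by at most one edge at a time, and points of the same orbit see the same walk from some time on. Call an edge \emph{abandoned} if the token eventually stays on one side of it. Call a point \emph{defective} if it is fixed by a generator or meets an abandoned edge.

\emph{An orientation of $X$.} Suppose that the free part has a Borel sinkless orientation. Orbits without defective points are free, and on them we keep this orientation. On the other orbits, point each abandoned edge toward the side where the token stays. Let each nondefective point direct outward its first edge that decreases the distance to the defective points, and orient the remaining edges in any Borel way. Now every nondefective point of $X$ has an outgoing edge.

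\emph{The games.} Suppose that the first $j$ coordinates of a point $x$ are chosen, the token is at $\beta|j$, and $\sigma(j)$ creates a new edge. For any continuation, the two values of $\beta(j)$ give the two ends of an edge of the Schreier graph. Consider the game with one player for each side of this edge. At each step $i>j$, the player whose side holds the token chooses the next admissible pair $(\sigma(i),\beta(i))$. A player wins if the edge finally points into the opposite side. This game is Borel, so one side has a winning strategy. We can thus choose $\beta(j)$ so that the far side can force the edge to point toward $x$.

We now build $x$. Whenever the token is at $x$, we choose the next generator, running through $S$ cyclically. If this creates an edge, we choose the bit as above and hand the far side to its winning strategy. Whenever the token is elsewhere, it lies beyond exactly one edge at $x$, and the strategy for that edge moves.

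Each strategy is followed in its own game, so every edge at $x$ points toward $x$. In particular the token cannot stay beyond one of these edges forever, and it returns to $x$ infinitely often. Hence all $\Delta$ edges at $x$ are created, and each is crossed infinitely often. So $x$ is nondefective and has no outgoing edge, a contradiction.

For the last statement, take $W=S\cup\{1\}$ and $A=\{0,1\}^S$. Require that every $x$ has some $s\in S$ with $f(x)_s=1$ and $f(sx)_s=0$. Here $p=(3/4)^\Delta$ and $D\le(\Delta+1)^2$, and a Borel solution would give a Borel sinkless orientation.
\end{proof}

Thus (T3) cannot be removed from Theorem \ref{thm:main}. The fixed-point set of a $C^\infty$ diffeomorphism can be very irregular, and we do not know which side of this boundary smooth actions lie on.

\begin{question}
Does the conclusion of Theorem \ref{thm:1.1} hold for every $C^\infty$ action on a compact manifold, free or not? Does it hold for left translations on every Polish group?
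\end{question}

\end{document}
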